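# Optimal streaming submodular maximization under adversarial injections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garg, Kale, Rohwedder and Svensson studied the maximization of a monotone submodular function under a cardinality constraint $k$, in a random-order stream into which an adversary injects extra elements. They asked whether the ratio $1-1/e$ is attainable, and whether $\mathrm{poly}(k)$ memory suffices. We give a deterministic one-pass algorithm with ratio $1-1/e-\varepsilon$ and memory $O_\varepsilon(k\log k)$ on all sufficiently large instances. The constant is optimal. The method also gives $1-1/e-\varepsilon$ for every matroid, with memory independent of the stream length, and for a knapsack constraint in plain random order, with near-linear memory.

## 1. Introduction

Let $f$ be monotone and submodular with $f(\emptyset)=0$, and write $f(X\mid S)=f(X\cup S)-f(S)$. An algorithm reads $n$ elements once. It may query $f$, and the constraint, only on stored elements and the current element.

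In the **adversarial-injections model** [GKRS], an adversary writes down a stream and designates $N$ of its positions as *slots*. The elements in the slots are *good* and the others are *noise*. The good elements are then permuted uniformly at random among the slots. The algorithm does not know the slots and may output noise elements. Its expected value is compared with $\mathrm{OPT}=f(O)$, where $O$ is a best feasible set of good elements. Without noise, this is plain random order.

### Previous results

- **Cardinality, without injections.** The optimal ratio in adversarial order is $1/2$ [BMKK, FNSZ]. In plain random order, $1-1/e-\varepsilon$ is achievable [ASS, LRVZ]. Any constant above $1-1/e$ requires $\Omega(n)$ memory, even with unbounded computation [LRVZ].
- **Cardinality, with injections.** The tree algorithm of [GKRS] has ratio $0.55$ and memory exponential in $k$. Its analysis was improved to $2-\sqrt2\approx0.586$ in [W+, §7.4], which restates both open questions.
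- **Matroids of rank $k$.** In plain random order, [BFLS] obtain $0.507$ in polynomial time and $0.555$ in FPT time, with $\tilde O(k)$ memory. In adversarial order, $1/2$ cannot be beaten with any memory bound depending only on $k$ [FNSZ].
- **Knapsack.** The best one-pass ratio I know of is $2/5-\varepsilon$, which holds in any order [HK].

### New results

Let $0<\varepsilon<1/2$.

**Theorem 1 (cardinality).** For $k\ge k_0(\varepsilon)=\tilde O(\varepsilon^{-8})$, a deterministic one-pass algorithm has ratio $1-1/e-\varepsilon$ under adversarial injections. It uses memory $O(\varepsilon^{-4}k\log k)$ and time $\mathrm{poly}(k/\varepsilon)$ per element. It does not need to know $n$ or $N$.

**Theorem 2 (matroids).** For matroids of rank $k$, a deterministic one-pass algorithm with memory $(k/\varepsilon)^{O(k)}$ has ratio $1-1/e-\varepsilon$ under adversarial injections, provided $N\ge N_1=(k/\varepsilon)^{O(k)}$. In plain random order the condition on $N$ is unnecessary.

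For $k<k_0$, apply Theorem 2 to the uniform matroid. Together the two theorems give ratio $1-1/e-\varepsilon$ for a cardinality constraint, with memory $O_\varepsilon(k\log 2k)$, whenever $\max(k,N)$ exceeds a constant depending only on $\varepsilon$.

**Theorem 3 (knapsack).** Suppose costs lie in $[1,K]$, the budget is $K$, and $n$ is known. In plain random order, a randomized one-pass algorithm has ratio $1-1/e-\varepsilon$. It uses memory $O_\varepsilon(K\log^2 2K)$ and polynomial time for fixed $\varepsilon$.

By the lower bound of [LRVZ], the constant $1-1/e$ is optimal in all three theorems. Three cases are not covered: injections with both $k$ and $N$ bounded, near-linear memory for matroids, and knapsack under injections.

### The idea

Our analysis resembles the *gain linearizing* method of Korula, Mirrokni and Zadimoghaddam [KMZ]. They split the optimum into gains of individual elements and compare the algorithm's progress at each arrival with the remaining gain of the arriving element. They then track how the algorithm's choices reduce the gains of past and of future elements. Their ratio stays near $1/2$ because they cannot exclude that almost all of the reduction falls on the future.

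We split each element's gain into a *price* that stored elements already provide and an *excess*. Accepted elements are kept in a pool and reconsidered, as in [ASS, LRVZ], so they have no excess. We then prove that rejected elements cannot hold much more than their share of the excess.

Without injections this last step is easy, because arrival times are independent and deleting a rejected element changes nothing. With injections, a deletion shifts all later good elements relative to the noise. Lemma 4 replaces deletion by a weighted exchange argument. The algorithms of Theorems 1 and 2 also avoid the position-based windows of [ASS, LRVZ], which injections destroy.

## 2. Normalization

We may assume that
$$0\le f\le1,\qquad \mathrm{OPT}>1/2 .$$

To arrange this, run a copy of the algorithm on the monotone submodular function $\min(f/\sigma,1)$ for each power of two $\sigma$, as in [BMKK]. The correct copy has $\sigma/2<\mathrm{OPT}\le\sigma$.

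Each of our algorithms ignores elements whose normalized value is at most a parameter $\eta$. Let $\mu$ be the largest value of a feasible singleton seen so far, and store that singleton. Copies with $\sigma\ge\mu/\eta$ have ignored everything, so they need not be started yet. Copies with $\sigma<\mu$ can be dropped: if the correct copy is dropped, the singleton beats OPT.

Thus $O(\log(1/\eta))$ copies are alive at once. We output the best of their answers and the singleton.

## 3. The arrival lemma

Call a deterministic algorithm **conservative** if, depending only on its state and the current element, it does one of two things:

- It *rejects* the element and leaves its state unchanged.
- It *accepts* the element and adds it permanently to a *pool*, which is part of the state.

The *history* before slot $i$ is the sequence of states after all earlier stream positions. Let $\pi_i$ be the element in slot $i$. For a function $y$, write $y(X)=\sum_{e\in X}y(e)$.

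**Lemma 4.** Consider a conservative algorithm that accepts at most $P$ elements, and let $N\ge8$. For each slot $i$, let $y_i\ge0$ be a function on elements that is determined by the history before slot $i$. Suppose that

1. $y_i$ vanishes outside $O$ and on the pool before slot $i$;
2. $y_i(\pi_j)\le\lambda$ for all $j<i$.

Then
$$\mathbb E\,y_i(\pi_i)\ \ge\ \frac{\mathbb E\,y_i(O)}N-\lambda\xi_i ,$$
where the numbers $\xi_i\ge0$ depend only on $i,N,P,|O|$ and satisfy
$$\sum_i\xi_i\le\frac{\min(N,2P)+|O|(5+\ln N)}{N^{1/3}} .$$

*Proof.* Fix $i$. Put $y=y_i$, $U=\{\pi_i,\dots,\pi_N\}$, $r=|U|$ and $\delta=N^{-1/3}\le1/2$. Given the earlier slots, $\pi_i$ is uniform in $U$. Hence
$$\mathbb E\,y(\pi_i)=\mathbb E\,y(U)/r. \tag{1}$$
The function $(y-\lambda)^+$ is supported on $U$, so by (1) it satisfies the claim with no error. It remains to treat $\min(y,\lambda)$. After scaling we may assume $0\le y\le1$ and $\lambda=1$.

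For $j<i$, let $D_j$ be the set of good elements that would be rejected in the state just before slot $j$. Let $\alpha_j$ be the fraction of $\{\pi_j,\dots,\pi_N\}$ that lies in $D_j$. Both are determined by $\pi_1,\dots,\pi_{j-1}$. Define
$$\chi_j=\mathbf 1[\pi_j\in D_j,\ \alpha_j\ge\delta],\qquad a_j=|U\cap D_j| .$$
We read $\chi_j/\alpha_j$ as $0$ when $\chi_j=0$.

*Slots where rejection is unlikely.* A slot with $\alpha_j<\delta$ causes an acceptance with conditional probability at least $1/2$. So the expected number of such slots is at most $\min(N,2P)$. Each causes a rejection with conditional probability below $\delta$. Since $y$ vanishes on accepted elements,
$$\sum_{j<i}\mathbb E\,y(\pi_j)\le\delta\min(N,2P)+\sum_{j<i}\mathbb E[\chi_jy(\pi_j)]. \tag{2}$$

*Exchange.* Fix $j<i\le l$. Exchanging $\pi_j$ and $\pi_l$ is a bijection of the event $\{\pi_j,\pi_l\in D_j\}$ onto itself. It preserves $\alpha_j$. It also preserves the history before slot $i$, and hence $y$. Therefore
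$$\mathbb E\Big[\frac{\chi_j}{\alpha_j}\mathbf 1[\pi_l\in D_j]\,y(\pi_j)\Big]=\mathbb E\Big[\frac{\chi_j}{\alpha_j}\mathbf 1[\pi_l\in D_j]\,y(\pi_l)\Big].$$
Averaging over $l$ gives
$$\mathbb E\Big[\chi_jy(\pi_j)\frac{a_j}{\alp_j r}\Big]\le\mathbb E\Big[\frac{\chi_j}{\alpha_j}\cdot\frac{y(U)}r\Big], \tag{3}$$
where the denominator on the left is $\alpha_j r$.

Condition on $\pi_1,\dots,\pi_j$ with $\chi_j=1$. Then $a_j$ is hypergeometric, with mean in $[\alpha_jr-1,\alpha_jr]$ and variance at most $\alpha_jr$. So the conditional expectation of $(1-a_j/(\alpha_jr))^+$ is at most
$$\min\Big(1,\frac{1+\sqrt{\alpha_jr}}{\alpha_jr}\Big)\le\frac2{\sqrt{\delta r}} .$$
Since $y(\pi_j)\le\mathbf 1[\pi_j\in O]$, summing (3) over $j$ yields
$$\sum_{j<i}\mathbb E[\chi_jy(\pi_j)]\le\frac{2|O|}{\sqrt{\delta r}}+\mathbb E\Big[\frac{y(U)}r\sum_{j<i}\frac{\chi_j}{\alpha_j}\Big]. \tag{4}$$

*The total weight.* The variables $\chi_j/\alpha_j-\mathbf 1[\alpha_j\ge\delta]$ are martingale differences with conditional variance at most $1/\delta$. Thus $\sum_{j<i}\chi_j/\alpha_j\le i-1+M$, where $\mathbb E|M|\le\sqrt{N/\delta}$.

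Combine this with (2), (4) and $y(U)\le|O|$, and add $\mathbb E\,y(U)$ to both sides:
$$\mathbb E\,y(O)\le\frac Nr\,\mathbb E\,y(U)+\delta\min(N,2P)+\frac{2|O|}{\sqrt{\delta r}}+\frac{|O|\sqrt{N/\delta}}r .$$
Let $N\xi_i$ be the sum of the last three terms and apply (1). The bound on $\sum_i\xi_i$ follows from $\sum_{r\le N}r^{-1/2}\le2\sqrt N$ and $\sum_{r\le N}1/r\le1+\ln N$. ∎

## 4. Cardinality: proof of Theorem 1

Set $m=\lceil16/\varepsilon\rceil$, $s=\lfloor k/m\rfloor$ and $\eta=1/(mk)$.

### The algorithm

A **buffer** over a fixed base set $S$ has $s$ cells, initially empty and of weight $0$. Let $Q$ be the set of elements in its cells. Its **price** $\theta$ is the smallest cell weight. To *offer* an element $e$, compute $w=f(e\mid S\cup Q)$. If $w>\theta+\eta$, overwrite a lightest cell with $e$ and weight $w$. (Swapping by recorded marginal values goes back to [CK].)

The price never decreases. Order $Q$ by insertion time. Each weight was measured relative to a superset of $S$ and the earlier members of $Q$. By submodularity, the total weight $W$ satisfies
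$$f(S\cup Q)\ge f(S)+W. \tag{5}$$
Each insertion raises $W$ by more than $\eta$, so a buffer makes at most $mk$ insertions.

A **checkpoint** $(b,v)$, for $0\le b\le m$ and $v\in\{0,1/m^2,\dots,1\}$, holds a set $S$ with $|S|\le bs$ and $f(S)\ge v$. If $b<m$, it also has a buffer over $S$. Initially only the checkpoints $(b,0)$ exist, with $S=\emptyset$.

We also keep a set $A$, initially empty. When $e$ arrives, add it to $A$ if $f(e\mid A)\ge1/s$, and offer it to every buffer. If nothing changes, $e$ is rejected. Otherwise add $e$ to the pool, and repeat the following until neither step changes anything:

- If the buffer of a checkpoint $(b-1,\cdot)$ has $f(S\cup Q)\ge v$ and $(b,v)$ does not exist, create $(b,v)$ with the set $S\cup Q$.
- Offer every pool element to every buffer.

At the end, output the best of $A$ and the checkpoint sets.

The algorithm is conservative. Since $f\le1$, we have $|A|\le s$. There are $O(m^3)$ buffers, so the memory is $O(m^4k)$. With Section 2, this gives the stated resource bounds.

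### Analysis

Let $\ell=|O|\le k$. Every element that has arrived has marginal value below $1/s$ relative to $A$. If $\ell\le s/m$, then $f(A)\ge\mathrm{OPT}-1/m$ at the end, and we are done.

So assume $\ell>s/m$. For a suitable $k_0=O(m^8\log^3m)$, this implies
$$\ell\ge m^2,\qquad (m+1)(6+\ln\ell)\,\ell^{-1/3}\le1/m. \tag{6}$$

Condition on the positions of the good elements outside $O$, and regard those elements as noise. There are now $\ell$ slots. Put $s'=\lfloor\ell/m\rfloor\le s$. For $1\le b\le m$, *phase* $b$ consists of slots $(b-1)s'+1,\dots,bs'$.

Let $V_b$ be the largest $v$ such that $(b,v)$ exists after phase $b$, and let $V_0=0$. During phase $b$ we follow the buffer of $(b-1,V_{b-1})$. Let $X_i=S\cup Q$ and $\theta_i$ be its set and price just before slot $i$, and let $A_i$ be $A$ at that moment. Define the excess
$$y_i(o)=\big(f(o\mid X_i\cup A_i)-\theta_i-\eta\big)^+\qquad(o\in O).$$
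Set $y_i=0$ outside $O$ and for $i>ms'$.

This function is determined by the history. It vanishes on the pool, because no pool element can enter the buffer. It is at most $1/s$ on elements that have arrived. So Lemma 4 applies with $N=\ell$ and $\lambda=1/s$. By (6) and $\ell\le(m+1)s$, its errors sum to at most $1/m$.

*Linearizing the optimum.* Since $A_i$ lies in the pool,
$$\begin{aligned}\mathrm{OPT}&\le f(X_i)+\sum_{a\in A_i}f(a\mid X_i)+\sum_{o\in O}f(o\mid X_i\cup A_i)\\&\le f(X_i)+(s+k)(\theta_i+\eta)+y_i(O).\end{aligned}$$
The checkpoint rule gives $f(X_i)\le V_b+1/m^2$. Hence
$$(s+k)\theta_i+y_i(O)\ge\mathrm{OPT}-V_b-3/m. \tag{7}$$

*Progress in a phase.* Let $W$ and $\bar\theta$ be the buffer's total weight and price at the end of phase $b$. If $y_i(\pi_i)>0$, then $\pi_i$ is inserted with weight at least $\theta_i+y_i(\pi_i)$. If that cell is overwritten later in the phase, its weight is at most $\bar\theta$.

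So each of the $s'$ numbers $\theta_i+y_i(\pi_i)$ is at most $\bar\theta$ or at most the weight of its own surviving cell. Every cell has weight at least $\bar\theta\ge\theta_i$. Therefore
$$W\ge\sum_{i\in\text{phase }b}\big(\theta_i+y_i(\pi_i)\big)+(s-s')\bar\theta\ \ge\sum_{i\in\text{phase }b}\Big(\frac s{s'}\theta_i+y_i(\pi_i)\Big). \tag{8}$$

By (5), $V_b+1/m^2\ge V_{b-1}+W$. Take expectations in (8) and apply Lemma 4. Then use (7), together with $s+k\le(m+2)s$ and $\ell\le(m+2)s'$. This gives
$$\mathbb EV_b-\mathbb EV_{b-1}\ge\frac{\mathrm{OPT}-\mathbb EV_b-3/m}{m+2}-\frac1{m^2}-\zeta_b ,$$
where $\zeta_b\ge0$ and $\sum_b\zeta_b\le1/m$. Solving the recurrence,
$$\mathrm{OPT}-\mathbb EV_m-\frac3m\le\Big(1-\frac1{m+3}\Big)^m\mathrm{OPT}+\frac2m\le\frac{\mathrm{OPT}}e+\frac5m .$$
Since $8/m\le\varepsilon\,\mathrm{OPT}$, the theorem follows. ∎

## 5. Matroids: proof of Theorem 2

Let $F(x)$ be the expected value of $f$ on a random set containing each $e$ independently with probability $x_e$. Write $F(e\mid x)=F(x\vee\mathbf 1_e)-F(x)$.

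As in [G+, BFLS], we improve an independent set by swaps while evaluating it at a growing scale. In addition, we branch on giving a swapped-in element full weight.

Set $\gamma=\varepsilon/10$, $m=\lceil4k^2/\gamma^3\rceil$ and $\eta=\gamma/(km)$.

### The algorithm

A **register** $(b,C)$, for $1\le b\le m$, holds a *valid* set $I$. This means that $I\cap C=\emptyset$ and $I\cup C$ is independent. The register's value is $F(\mathbf 1_C+\frac bm\mathbf 1_I)$. A set *proposed* to a register replaces its content if it is valid and has greater value. Initially the registers $(b,\emptyset)$ exist and hold $\emptyset$.

There are two operations.

- **Advance.** Propose the content of $(b,C)$ to $(b+1,C)$.
- **Swap** $e\notin I\cup C$ into $(b,C)$. This is allowed if some valid set $J$ of the form $I+e$ or $I-a+e$ raises the value by more than $\eta$. Create the registers $(\cdot,C+e)$, holding $\emptyset$, if they do not exist. Propose $I$ and every $I-a$ to $(b,C+e)$. Then replace $I$ by $J$.

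An arriving element is accepted if it allows a swap, and it is then swapped into every register that allows it. Afterwards we perform advances, and swaps of pool elements, until nothing changes. The output is the best set $I\cup C$.

Values never decrease, so each register makes at most $1/\eta$ swaps. Each $C$ therefore creates at most $m/\eta$ sets $C+e$, and $|C|\le k$. So the memory and the number $P$ of acceptances are $(k/\varepsilon)^{O(k)}$.

### Analysis

Choose $N_1=(k/\varepsilon)^{O(k)}$ so that, for $N\ge N_1$, Lemma 4 has $\sum_i\xi_i\le\gamma$ and $p:=(1-\gamma)m/N\le\gamma$.

We follow a register $(b,C)$ with $C\subseteq O$, starting at $(1,\emptyset)$. Just before slot $i$, let it hold $I$. Put $t=b/m$, $x=\mathbf 1_C+t\mathbf 1_I$ and $Z_i=F(x)$.

Brualdi's theorem [B] says that for bases $B_1,B_2$ there is a bijection $\phi:B_2\to B_1$, fixing $B_1\cap B_2$, such that every $B_1-\phi(o)+o$ is a base. Apply it, by a fixed rule, to bases $B_1\supseteq I\cup C$ and $B_2\supseteq O$. Define
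$$\theta(o)=\begin{cases}\partial_{\phi(o)}F(x)&\text{if }\phi(o)\in I,\\0&\text{otherwise,}\end{cases}\qquad y_i(o)=\big(F(o\mid x)-\theta(o)-m\eta\big)^+ .$$
With $\Theta_i=\sum_{a\in I}\partial_aF(x)$, submodularity gives
$$\Theta_i+y_i(O)\ge\mathrm{OPT}-Z_i-\gamma. \tag{9}$$

Suppose $y_i(o)>0$. Then $o\notin I\cup C$, and $I-\phi(o)+o$ is valid. Removing $\phi(o)$ loses $t\theta(o)$. Then adding $o$ with any weight $u\in[0,1]$ gains at least $uF(o\mid x)$. Two consequences follow.

- With $u=t$, the net gain exceeds $tm\eta\ge\eta$. So $o$ allows a swap, and it is not in the pool.
- With $u=1$, we see that if $\pi_i=o$, then register $(b,C+o)$ reaches value at least $Z_i+y_i(o)$.

The second derivatives of $F$ lie in $[-1,0]$. So, if $b<m$, the advance rule gives register $(b+1,C)$ value at least $Z_i+\Theta_i/m-k^2/m^2$.

For the analysis only, toss an independent coin at each slot, with heads probability $p$.

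- If $b=m$, stay at the current register and redefine $y_i=0$.
- Otherwise, on heads, move to $(b+1,C)$.
- Otherwise, if $y_i(\pi_i)>0$, move to $(b,C+\pi_i)$.

Given the coins, the followed register is determined by the history, because a move to $C+\pi_i$ requires $\pi_i$ to be accepted. So Lemma 4 applies with $\lambda=1$. By Chebyshev's inequality, the probability of ever reaching $b=m$ is at most $m/(\gamma m-1)^2\le\gamma$.

Let $Z_{N+1}$ be the final value of the followed register. Using (9),
$$\begin{aligned}\mathbb E[Z_{i+1}-Z_i]&\ge p\,\mathbb E\Big[\mathbf 1[b<m]\Big(\frac{\Theta_i}m-\frac{k^2}{m^2}\Big)\Big]+(1-p)\,\mathbb E\,y_i(\pi_i)\\&\ge\frac{1-\gamma}N\big(\mathrm{OPT}-\mathbb EZ_i-3\gamma\big)-\xi_i .\end{aligned}$$
Hence
$$\mathbb EZ_{N+1}\ge(1-e^{-(1-\gamma)})(\mathrm{OPT}-3\gamma)-\gamma\ge(1-1/e)\mathrm{OPT}-5\gamma .$$
By monotonicity the output is worth at least $Z_{N+1}$, and $5\gamma\le\varepsilon\,\mathrm{OPT}$.

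In plain random order, also store the first $N_1$ elements, and solve exactly if the stream has no more. ∎

## 6. Knapsack: proof of Theorem 3

We treat cheap elements as in Section 4 and expensive elements as in Section 5. Let $\gamma$ be a sufficiently small constant multiple of $\varepsilon$, and let $c$ denote cost. Ignore all elements with $f(e)\le\eta:=\gamma/K$. Deleting them from $O$ loses at most $\gamma$.

We use one consequence of submodularity twice:

> (∗) Given $r$ disjoint subsets of a set $X$, deleting a suitable one of them loses at most $f(X)/r$.

### 6.1 Separating the costs

Define constants
$$q_0=1,\qquad m_j=\lceil q_j^2/\gamma^2\rceil,\qquad\delta_j=\frac{\gamma^4}{12m_j^3},\qquad q_{j+1}=q_j+\lceil1/\delta_j\rceil .$$
Let $L_0=\emptyset$. Let $B_j$ be the least number in $\{1,1+\gamma,(1+\gamma)^2,\dots\}$ that is at least $K-c(L_j)$, and let
$$L_{j+1}=L_j\cup\{o\in O:c(o)>\delta_jB_j\}.$$
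Then $|L_j|\le q_j$. By (∗), for some $j<\lceil1/\gamma\rceil$, deleting $L_{j+1}\setminus L_j$ from $O$ loses at most $\gamma$.

The algorithm tries all $O_\varepsilon(\log 2K)$ pairs $(j,B_j)$ in parallel. Fix the correct pair and drop the subscript $j$. Put $T=O\setminus L_{j+1}$ and $O'=L\cup T$, and call $e$ *small* if $c(e)\le\delta B$. Then:

- every element of $T$ is small, and $c(T)\le B$;
- no element of $L$ is small, since $\delta_jB_j$ is nonincreasing in $j$;
- $|L|\le q$ and $f(O')\ge\mathrm{OPT}-2\gamma$.

### 6.2 The algorithm

View the elements as having independent uniform arrival times $\tau_e\in[0,1)$. Window $b$, for $0\le b<m$, is $J_b=[b/m,(b+1)/m)$. The algorithm simulates the windows by drawing their sizes from the multinomial distribution.

The algorithm runs in branches. Each branch has its own pool, a set $S$ of small elements, and a list $\Lambda$, all initially empty. A **configuration** has $q$ positions. Each position is empty or holds an element of $\Lambda$ marked *firm* or *tentative*.

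At the start of window $b$, a branch splits into one child per configuration. Let $R$ be the random set consisting of $S$, the firm elements, and the element of each tentative position independently with probability $t_b=(1-\gamma)b/m$. Let $R^{-i}$ be the same random set with position $i$ emptied. Expectations $\mathbb E_R$ over these sets can be computed exactly with $2^q$ queries.

During the window, a branch does two things.

**(a) Collect candidates.** Put $w_i(e)=\mathbb E_Rf(e\mid R^{-i})$. For each position $i$ and each multiple $v\in[0,1]$ of $\gamma/q$, find the cheapest element of the window with $w_i(e)\ge v$. Break ties by a fixed order. At the end of the window, add these winners to $\Lambda$ and to the pool.

**(b) Run a buffer $Q$ of small elements.** It starts empty and has capacity $\kappa=(1+\gamma)B/m$.

- The *density* of $e$ is $\mathbb E_Rf(e\mid R\cup Q)/c(e)$, rounded down to a multiple of $\gamma/B$.
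- The price $\theta$ is $0$ if $c(Q)<\kappa$. Otherwise it is the least recorded density in $Q$.
- An offered small element whose density exceeds $\theta$ is inserted with that density recorded, and joins the pool. Elements of least recorded density are then deleted as long as the remaining cost is at least $\kappa$.

Offer each arriving element. At the start of the window and after each insertion, re-offer the pool until nothing changes. At the end of the window, add to $S$ the version $Q^*$ of the buffer that had the largest $\mathbb E_Rf(Q\mid R)$.

After the last window, split over configurations once more. For each, take the union of $S$ with the configuration's elements. Try deleting each interval of $S$ in a fixed order, including the empty interval. Output the best feasible set found.

*Resources.* The number of branches and the size of $\Lambda$ are $O_\varepsilon(1)$. Write $d(e)$ for recorded densities. As in (5),
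$$\sum_{e\in Q}d(e)c(e)\le\mathbb E_Rf(Q\mid R)\le1. \tag{10}$$
The price never decreases, and by (10) it is at most $1/\kappa$. So deleted elements have only $O_\varepsilon(1)$ possible densities. After a deletion at density $d$, nothing more is inserted at density $d$. Since $|Q|=O(K)$, each window has $O_\varepsilon(K)$ insertions. This gives the stated bounds.

### 6.3 The analysed branch

Write $L=\{o_1,o_2,\dots\}$. A configuration is *admissible* if each position $i\le|L|$ is empty, holds $o_i$ firmly, or tentatively holds an element of cost at most $c(o_i)$, and all other positions are empty.

At every split, follow the admissible configuration maximizing $\mathbb E_Rf(R)$, with ties broken by a fixed rule. Call its value $\Phi_b$, for $0\le b\le m$. This sequence is nondecreasing.

We now use the gains of [KMZ]. Fix an order on $O'$ and put
$$g(o\mid X)=\mathbb E_R\,f\big(o\mid X\cup\{o'\in O':o'<o\}\big).$$
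They satisfy
$$\sum_og(o\mid X)\ge f(O')-\mathbb E_Rf(X),\qquad g(o\mid X)\le g(o\mid\emptyset),\qquad\sum_og(o\mid\emptyset)\le1 .$$

Fix a window $b$. For $\tau\in J_b$, let $Q_\tau$ and $\theta_\tau$ be the buffer and its price just before time $\tau$.

For a non-firm position $i\le|L|$, let $p_i$ be the largest $w_i(e)$ over elements $e$ that lie in $\Lambda$ at the end of the window and have $c(e)\le c(o_i)$. If there is no such element, and for all other positions, let $p_i=0$. Define
$$y_\tau(o)=\big(g(o\mid R\cup Q_\tau)-(\theta_\tau+\gamma/B)c(o)\big)^+\quad(o\in T),$$
$$y_\tau(o_i)=\big(g(o_i\mid R)-p_i-\gamma/q\big)^+ .$$

A superscript $-o$ refers to the run with $o$ deleted from the stream, with the same rule for following branches. We claim that
$$y_\tau(o)\le y_\tau^{-o}(o).$$
The left side is zero if $o\in T$ is in the pool before time $\tau$, or if $o\in L$ is in $\Lambda$ by the end of the window. Otherwise $o$ has not affected the quantities defining $y_\tau(o)$, and the two sides are equal. (This deletion argument is in the spirit of [BENW, ASS].)

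Put $Y_o=y^{-o}_{\tau_o}(o)$ if $\tau_o\in J_b$, and $Y_o=0$ otherwise. The run without $o$ is independent of $\tau_o$, so
$$\mathbb EY_o\ge\int_{J_b}\mathbb E\,y_\tau(o)\,d\tau .$$
Since $\mathbb E_Rf(R\cup Q_\tau)\le\Phi_{b+1}$ and $f\le1$, we also have
$$f(O')-\Phi_{b+1}\le\min\Big(1,B\theta_\tau+\sum_ip_i\Big)+y_\tau(O')+2\gamma .$$
Define
$$G=\int_{J_b}\min\Big(1,B\theta_\tau+\sum_ip_i\Big)d\tau+\sum_{o\in O'}Y_o .$$
Then $0\le G\le2$, and
$$\mathbb EG\ge\big(f(O')-\mathbb E\Phi_{b+1}-2\gamma\big)/m. \tag{11}$$

### 6.4 The branch gains almost $G$

**Claim A.** $\Phi_{b+1}-\Phi_b\ge Y_{o_i}$ for every $o_i\in L$.

*Proof.* Suppose $Y_{o_i}>0$. The runs with and without $o_i$ agree at the start of the window. Let $v$ be $w_i(o_i)$ rounded down to a multiple of $\gamma/q$. Then $v>p_i^{-o_i}$. So no other element of the window has $w_i\ge v$ and cost at most $c(o_i)$, and therefore $o_i$ enters $\Lambda$.

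Emptying position $i$ loses at most $p_i^{-o_i}$. Placing $o_i$ there firmly gains $w_i(o_i)\ge g(o_i\mid R)$. ∎

**Claim B.** With $\Delta=\mathbb E_Rf(Q^*\mid R)$,
$$\Phi_{b+1}-\Phi_b\ge(1-\gamma)\Big(\Delta+\frac1m\sum_ip_i\Big)-\frac\gamma m .$$

*Proof.* For each non-firm position $i$, let $e_i$ be an element attaining $p_i$, or nothing if there is none. Independently with probability $1/(b+1)$, replace the position's content by a tentative $e_i$. The result is admissible, so $\Phi_{b+1}$ is at least its average value.

At scale $t_{b+1}$, the position supplies its old content with probability $t_b$. It supplies $e_i$ with probability $h=(1-\gamma)/m$; in that case call it *fresh*. The old contents together with the old $S$ are distributed as $R$. Conditional on $i$ being fresh, they are distributed as $R^{-i}$.

Since $t_b\le1-\gamma$, we have $\mathbb E_Rf(Q^*\mid R^{-i})\le\Delta/\gamma$. So the outcomes with no fresh position contribute a gain of at least $\Delta-qh\Delta/\gamma\ge(1-\gamma)\Delta$.

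The outcomes with exactly one fresh position contribute at least $h\sum_ip_i-q^2h^2$, and $q^2h^2\le\gamma/m$. The remaining outcomes contribute a nonnegative gain. ∎

Call the window **regular** if, for every $\tau\in J_b$, the elements of $T$ arriving in $[b/m,\tau]$ have total cost at most $B(\tau-b/m)+\gamma B/m$. This cost has mean at most $B(\tau-b/m)$ and variance at most $\delta B^2$. Apply Chebyshev's inequality, with deviation $\gamma B/(2m)$, at $\lceil2/\gamma\rceil$ equally spaced points. It follows that the window is irregular with probability at most $12\delta m^2/\gamma^3=\gamma/m$.

**Claim C.** In a regular window, $\Delta\ge B\int_{J_b}\theta_\tau\,d\tau+\sum_{o\in T}Y_o$.

*Proof.* Let $\bar\theta$ be the final price. If $o\in T$ has $Y_o>0$, it is inserted with $(d(o)-\theta_{\tau_o})c(o)\ge Y_o$. Every insertion with density above $\bar\theta$ survives. By (10),
$$\Delta\ge\kappa\bar\theta+\sum_{o\in T:\,\tau_o\in J_b}\big(Y_o-(\bar\theta-\theta_{\tau_o})c(o)\big).$$
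For each $u$, the times with $\theta_\tau<u$ form an initial interval of $J_b$. Apply regularity to this interval and integrate over $u\in[0,\bar\theta]$:
$$\sum_{o\in T:\,\tau_o\in J_b}(\bar\theta-\theta_{\tau_o})c(o)\le B\int_{J_b}(\bar\theta-\theta_\tau)\,d\tau+\frac{\gamma B}m\bar\theta=\kappa\bar\theta-B\int_{J_b}\theta_\tau\,d\tau .$$
The claim follows. ∎

We now combine the claims.

- If the window is regular and contains no element of $L$, Claims B and C give $\Phi_{b+1}-\Phi_b\ge(1-\gamma)G-\gamma/m$.
- If it contains an element of $L$, Claim A shows that the gain falls short of $G$ by at most $1/m+\sum g(o\mid\emptyset)$. Here the sum is over those $o\in O'$ that share the window with an element of $L\setminus\{o\}$. This case contributes an expected shortfall of at most $2q/m^2\le2\gamma/m$.
- Irregular windows contribute an expected shortfall of at most $2\gamma/m$, since $G\le2$.

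With (11), we obtain
$$\mathbb E\Phi_{b+1}-\mathbb E\Phi_b\ge\big(f(O')-\mathbb E\Phi_{b+1}-8\gamma\big)/m .$$
Therefore
$$\mathbb E\Phi_m\ge\big(1-(1+1/m)^{-m}\big)\big(f(O')-8\gamma\big)\ge(1-1/e)\mathrm{OPT}-O(\gamma).$$

### 6.5 Feasibility

The final configuration costs at most $c(L)$, and its union with $S$ has value at least $\Phi_m$. Let $K'=K-c(L)$. If $c(S)\le K'$, this union is feasible.

Otherwise a small element exists, so $B>1$ and $B\le(1+\gamma)K'$. Hence
$$c(S)\le m(\kappa+\delta B)\le(1+4\gamma)K' .$$
Each small element costs at most $\gamma K'$. So $S$ contains $\lfloor1/(5\gamma)\rfloor$ disjoint intervals, each of cost between $4\gamma K'$ and $5\gamma K'$. Deleting any one of them restores feasibility. By (∗), one such deletion loses only $O(\gamma)$. This proves Theorem 3. ∎
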